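# A short proof of the scaling exponent for near-minimal spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldous, Bordenave and Lelarge proved that changing a proportion $\delta$ of the edges of a random minimal spanning tree costs order $\delta^2$ per vertex, both on the disordered lattice and for random points in a cube. Their Euclidean proof uses continuum percolation and local weak convergence. We give a short elementary proof for both models that works directly with $n$ vertices. It shows more: changing $k$ edges has expected cost of order $k^2/n$, uniformly for $1\le k\le cn$.

## 1. Introduction

Fix $d\ge2$. We consider two random graphs $G$ with $n$ vertices and edge lengths $\ell(e)$.

* **Lattice model.** $G$ is the nearest-neighbour grid on $\{1,\dots,m\}^d$, with $n=m^d$. The lengths are i.i.d. positive random variables with finite mean and a bounded density $f$.
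* **Euclidean model.** $G$ is the complete graph on independent uniform points $X_1,\dots,X_n$ of $Q=[0,n^{1/d}]^d$, with Euclidean lengths.

Almost surely the lengths are distinct, and we assume this throughout. Let $T$ be the minimal spanning tree. Writing $\ell(T')$ for the total length of $T'$, put
$$
D(k)=\min\{\ell(T')-\ell(T):\ T'\text{ a spanning tree},\ |T'\setminus T|\ge k\}.
$$

**Theorem.** *In either model there are constants $c,C>0$, depending only on $d$ and (for the lattice) on $f$, such that*
$$
c\,\frac{k^2}{n}\ \le\ \mathbb E D(k)\ \le\ C\,\frac{k^2}{n}\qquad\text{for all integers }1\le k\le cn .
$$

The quantity studied by Aldous, Bordenave and Lelarge [1] is $\varepsilon_n(\delta)=D(\lceil\delta n\rceil)/n$. For $0<\delta<c$ the Theorem gives
$$
c\,\delta^2\le\liminf_n\mathbb E\varepsilon_n(\delta)\le\limsup_n\mathbb E\varepsilon_n(\delta)\le C\delta^2 .
$$
This implies both parts of their main result [1, Theorem 2], in both models and in every dimension $d\ge2$.

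### Previous work

The exponent $2$ was predicted by Aldous and Percus [2] and proved in [1]. Later discussions, such as that of Chatterjee and Ray [5], quote the result from [1], and I know of no other proof.

The hard part of [1] is the Euclidean lower bound. It requires showing that few edges come close to entering $T$. The proof there passes to the minimal spanning forest of an infinite Poisson process and uses uniqueness of the infinite cluster in continuum percolation. It treats subcritical, supercritical and near-critical edge lengths separately. It then returns to finite $n$ through a marked local weak convergence theorem and a compactness argument.

### What is new

1. **The Euclidean lower bound.** All of that machinery is replaced by one observation (Lemma 3) and one integration in polar coordinates. The observation is that the threshold at which an edge would enter $T$ is a bottleneck distance in the graph with one of its endpoints deleted. We never need to know how this distance is distributed.
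2. **The upper bound.** We split a supply of local exchanges into $k$ groups and take the cheapest in each. This removes the two auxiliary tree constructions of [1, Lemmas 3 and 4].
3. **The statement.** It holds for finite $n$ and down to $k=1$. For example, the expected gap between the best and second-best spanning trees is of order $1/n$. Continuity of $f$, assumed in [1], is not needed.

From [1] I keep the reduction to counting edges of small excess, the independence argument for that count on the lattice, and the use of squares and triangles for local exchanges. Everything needed is proved below. Counting components to compute $\ell(T)$ is standard; see [3]. Freezing all but one random variable to rule out near-ties is the idea of the isolation lemma [9, 4]. The empty ball in Lemma 3 is a variant of the one defining the Gabriel graph [6].

### Tools and conventions

We quote two textbook results.

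* **Kruskal's algorithm** [7]. An edge belongs to $T$ if and only if its ends are not joined by a path of shorter edges. For each $t$, the edges of $T$ of length at most $t$ give the same components as the edges of $G$ of length at most $t$. In particular, the shortest edge at any vertex belongs to $T$.
* **The bounded differences inequality** [8]. Suppose $K$ is a function of $n$ independent variables, and changing one variable changes $K$ by at most $2$. Then $\mathbb P(K\le\mathbb EK-t)\le e^{-t^2/(2n)}$ for $t>0$.

Since $1\le k\le cn$ forces $n\ge1/c$, by decreasing $c$ we may assume that $n$ is large.

## 2. The lower bound

For a subgraph $H$ of $G$, define the *bottleneck distance*
$$
b_H(u,v)=\min_{\pi}\ \max_{h\in\pi}\ell(h),
$$
where $\pi$ ranges over the paths from $u$ to $v$ in $H$. For an edge $e=uv$ write $b(e)=b_G(u,v)$. The *excess* $\ell(e)-b(e)$ is nonnegative. By Kruskal's algorithm it is positive exactly when $e\notin T$. Let
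$$
N(x)=\#\{e:\ 0<\ell(e)-b(e)\le x\}.
$$

**Lemma 1.** *For every $x>0$ we have $D(k)\ge x\,(k-N(x))$.*

*Proof.* Let $\kappa(t)$ be the number of components of $G$ when only edges of length at most $t$ are kept. The tree $T$ has exactly $\kappa(t)-1$ edges longer than $t$. Any spanning tree $T'$ has at least $\kappa(t)-1$ edges joining different components, and these edges satisfy $b(e)>t$. Integrating over $t>0$ gives $\sum_{e\in T'}b(e)\ge\ell(T)$. Hence
$$
\ell(T')-\ell(T)\ge\sum_{e\in T'}\bigl(\ell(e)-b(e)\bigr).
$$
All terms are nonnegative. If $|T'\setminus T|\ge k$, then at least $k$ are positive, so at least $k-N(x)$ exceed $x$. ∎

**Proposition 2.** *In either model there is a constant $A\ge1$ such that $\mathbb EN(x)\le Anx$ for $0<x\le1$.*

Taking $x=k/(2An)$ in Lemma 1 then gives the lower bound of the Theorem:
$$
\mathbb ED(k)\ge \frac{k^2}{4An}.
$$

*Proof of Proposition 2 for the lattice.* If $e=uv$ is counted by $N(x)$, then $b(e)=b_{G-e}(u,v)$, and so
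$$
b_{G-e}(u,v)<\ell(e)\le b_{G-e}(u,v)+x .
$$
Since $b_{G-e}(u,v)$ is independent of $\ell(e)$, this has probability at most $\|f\|_\infty x$. There are at most $dn$ edges. ∎

In the Euclidean model we obtain independence by deleting a vertex instead of an edge. The vertex must be chosen correctly.

**Lemma 3.** *In the Euclidean model, let $e$ be counted by $N(x)$, where $x\le1$. Then the ends of $e$ can be named $u,v$, and a third vertex $w$ can be chosen, so that with $r=|u-v|$:*

*(i) $\ b_{G-u}(v,w)<r\le b_{G-u}(v,w)+x$;*

*(ii) $\ |w-v|\le2r$;*

*(iii) the open ball with centre $(u+v)/2$ and radius $r/2-1$ contains no vertex.*

(A ball of nonpositive radius is empty.)

*Proof.* Take a simple path between the ends of $e$ whose longest edge $h$ has length $b(e)$. Since $b(e)<\ell(e)$, we have $h\ne e$. So some end of $e$ is not an end of $h$. Call it $u$, call the other end $v$, and let $w$ be the neighbour of $u$ on the path. As $uw\neq h$,
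$$
|u-w|<b(e)<r .
$$
Thus $w\ne v$, and (ii) holds.

The rest of the path joins $w$ to $v$ in $G-u$, so $b_{G-u}(v,w)\le b(e)$. If this inequality were strict, the edge $uw$ followed by an optimal path in $G-u$ would join $u$ to $v$ using only edges shorter than $b(e)$, which is impossible. Hence $b_{G-u}(v,w)=b(e)$, giving (i).

A vertex in the ball of (iii) would be at distance less than $r-1$ from both $u$ and $v$. Then $b(e)<r-1$, so the excess of $e$ would exceed $1\geq x$. ∎

*Proof of Proposition 2 for the Euclidean model.* Let $E$ be the event that (i)–(iii) hold for $(u,v,w)=(X_1,X_2,X_3)$. By Lemma 3 and symmetry, $\mathbb EN(x)\le n^3\,\mathbb P(E)$. It suffices to show that $\mathbb P(E)=O(x/n^2)$.

For $v\in Q$ and a unit vector $\theta$, let $B_r$ be the open ball with centre $v+r\theta/2$ and radius $r/2-1$. These balls increase with $r$. Define
$$
R(v,\theta)=\sup\{r\ge0:\ v+r\theta\in Q\text{ and }B_r\text{ contains none of }X_4,\dots,X_n\}.
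$$

We first bound the tail of $R$. Let $t>4$. The event $R(v,\theta)>t$ requires that $v+t\theta\in Q$ and that $B_t$ contain none of $X_4,\dots,X_n$. When $v+t\theta\in Q$, the centre of $B_t$ lies in $Q$, its radius exceeds $t/4$, and $t\le\operatorname{diam}Q$. Shrinking $Q$ towards that centre until its diameter is $t/4$ therefore gives a cube inside $B_t\cap Q$. This cube has volume $at^d$, where $a=(4\sqrt d)^{-d}$. So for $n\ge6$,
$$
\mathbb P\bigl(R(v,\theta)>t\bigr)\le e^{-(n-3)at^d/n}\le e^{-at^d/2}.
$$
In particular, $\mathbb E\,R(v,\theta)^{2d-1}$ is bounded uniformly in $n$, $v$ and $\theta$.

Now condition on $X_2,\dots,X_n$. This fixes $v$, $w$ and $b_{G-u}(v,w)$. In polar coordinates $u=v+r\theta$, the law of $u$ is bounded by $n^{-1}r^{d-1}\,dr\,d\theta$. Condition (i) confines $r$ to a fixed interval of length $x$. Conditions (iii) and (ii) force $r\le R(v,\theta)$ and $|w-v|\le2R(v,\theta)$. Therefore
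$$
\mathbb P(E\mid X_2,\dots,X_n)\le\frac xn\int_{S^{d-1}}R(v,\theta)^{d-1}\,\mathbf 1\{|w-v|\le2R(v,\theta)\}\,d\theta .
$$
The point $w=X_3$ is independent of $(v,R(v,\theta))$, and a ball of radius $2R$ has volume at most $(4R)^d$. Averaging first over $w$, and then over the other points, gives
$$
\mathbb P(E)\le\frac{4^dx}{n^2}\int_{S^{d-1}}\mathbb E\,R(X_2,\theta)^{2d-1}\,d\theta=O(x/n^2).\qquad∎
$$

## 3. The upper bound

An *exchange* is a pair $(e,\Gamma)$, where $\Gamma$ is a cycle of $G$ and $e\in\Gamma\cap T$. Its *price* is $\max_{h\in\Gamma}\ell(h)-\ell(e)$.

**Lemma 4.** *Let $K\ge k$ be an integer and let $\alpha,\mu>0$. Suppose there are $K$ random exchanges with edge-disjoint cycles and independent prices $Y_i$, such that $\mathbb EY_i\le\mu$ and $\mathbb P(Y_i\le x)\ge\alpha x$ for $0<x\le1$. Then*
$$
\mathbb ED(k)\le\frac{2(1+\mu)}{\alpha}\cdot\frac{k^2}{K}.
$$

*Proof.* Starting from $T$, any $k$ of the exchanges can be performed in turn: delete $e$, and reconnect the two components by an edge of the path $\Gamma-e$. This increases the length by at most the price. Since the cycles are edge-disjoint, each $e$ is still present when its turn comes, and it is never restored. The final tree omits $k$ edges of $T$, so it has $k$ edges outside $T$. Thus $D(k)$ is at most the sum of any $k$ of the prices.

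Form $k$ disjoint groups of $g=\lfloor K/k\rfloor\ge K/(2k)$ exchanges, and use the cheapest in each group. In the first group, and likewise in the others,
$$
\mathbb E\min_{i\le g}Y_i\le\int_0^1e^{-\alpha gx}\,dx+(1-\alpha)^{g-1}\int_1^\infty\mathbb P(Y_1>x)\,dx\le\frac{1+\mu}{\alpha g}.
$$
The last step uses $g\alpha(1-\alpha)^{g-1}\le1$, which holds because the left side is a binomial probability. Sum over the $k$ groups. ∎

To find cheap exchanges we use the following fact. If $Z,Z'$ are i.i.d. with values in an interval of length $L>0$, then
$$
\mathbb P(|Z-Z'|\le x)\ge\frac{x}{L+1}\qquad(0<x\le1).\tag{1}
$$
Indeed, cut the interval into $J=\lceil L/x\rceil\le (L+1)/x$ pieces of length at most $x$, with probabilities $p_j$. Both variables fall in the same piece with probability $\sum_jp_j^2\ge1/J$.

### The lattice model

The grid contains $K=\lfloor m/3\rfloor^d\ge n/6^d$ disjoint translates of $\{1,2,3\}^d$. In each such block, let $v$ be the central vertex and let $e$ be the shortest edge at $v$, so that $e\in T$. Let $\Gamma$ be a unit square through $e$ that minimizes the price. This price $Y$ depends only on the lengths within the block and is at most their sum. So the prices are i.i.d. with finite mean.

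Choose $q_1<q_2$ that divide the length distribution into three parts of probability $1/3$. Fix a unit square $\Gamma_0$ with a corner at $v$, and consider the event that:

* the two edges of $\Gamma_0$ at $v$ have lengths in $[q_1,q_2]$ that differ by at most $x$;
* the other two edges of $\Gamma_0$ are shorter than $q_1$;
* the other $2d-2$ edges at $v$ are longer than $q_2$.

On this event $e\in\Gamma_0$ and $Y\le x$. By (1), its probability is at least $3^{-2d-2}x/(q_2-q_1+1)$ for $0<x\le 1$. Lemma 4 now gives $\mathbb ED(k)=O(k^2/n)$ for $1\le k\le n/6^d$.

### The Euclidean model

Place $\lfloor n^{1/d}/4\rfloor^d$ disjoint open cubic cells of side $4$ in $Q$. Call a cell with centre $o$ *good* if it contains exactly three sample points and these, listed as $v,y,z$ in order of their indices, satisfy
$$
|v-o|<1,\qquad |y-v|<|z-v|<1,\qquad\angle yvz<\pi/3.\tag{2}
$$

In a good cell put $r=|y-v|$ and $s=|z-v|$. The unit ball about $v$ lies in the cell, so $vy$ is the shortest edge at $v$ and belongs to $T$. Also $|y-z|^2\le r^2+s^2-rs<s^2$. Thus the edge $vy$ and the triangle $vyz$ form an exchange of price $s-r\le1$.

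Let $K$ be the number of good cells, and let $\sigma>0$ be the volume in $\mathbb R^{3d}$ of the set of triples satisfying (2). Each cell is good with probability
$$
\binom n3\frac{\sigma}{n^3}\Bigl(1-\frac{4^d}n\Bigr)^{n-3}\ \longrightarrow\ \frac\sigma6\,e^{-4^d}>0 .
$$
So $\mathbb EK\ge2\gamma n$ for large $n$, with a constant $0<\gamma\le 1/6$. Moving one point changes $K$ by at most $2$. The bounded differences inequality gives $\mathbb P(K<\gamma n)\le e^{-\gamma^2n/2}$.

Let $1\le k\le\gamma n$. Condition on which cell, if any, contains each $X_i$, and on which cells are good. The triples in the good cells are then independent and uniform subject to (2). In polar coordinates about $v$, the pair $(r,s)$ has density proportional to $(rs)^{d-1}$ on $0<r<s<1$. It is therefore distributed as the minimum and maximum of two i.i.d. variables in $[0,1]$, and (1) gives $\mathbb P(s-r\le x)\ge x/2$. If $K\ge\gamma n$, Lemma 4 with $\mu=1$ and $\alpha=1/2$ bounds the conditional expectation of $D(k)$ by $8k^2/(\gamma n)$.

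If $K<\gamma n$, use the spanning star centred at a leaf of $T$. It has $n-2\ge k$ edges outside $T$, and its length is at most $n\operatorname{diam}Q$. Altogether,
$$
\mathbb ED(k)\le\frac{8k^2}{\gamma n}+\sqrt d\,n^{1+1/d}e^{-\gamma^2n/2}=O(k^2/n).
$$
This completes the proof of the Theorem. ∎

**Remark.** The proof also covers i.i.d. points whose density on $Q$ lies between $\lambda/n$ and $\Lambda/n$, for fixed $0<\lambda\le\Lambda$. In Section 2, $a$ becomes $\lambda a$, and the integrations over $u$ and $w$ each gain a factor $\Lambda$. In Section 3, a cell is good with probability at least $\binom n3\sigma(\lambda/n)^3(1-4^d\Lambda/n)^{n-3}$. The conditioned triples are still independent, with densities at least $(\lambda/\Lambda)^3$ times the uniform one, so Lemma 4 applies with $\alpha=(\lambda/\Lambda)^3/2$.
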